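\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\renewcommand{\thehyp}{\Alph{hyp}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\io}{\int_\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wh}{\widehat}
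\newcommand{\ol}{\overline}
\DeclareMathOperator{\DIV}{div}
\newcommand{\step}[1]{\par\medskip\noindent\emph{\textbf{#1}}\ }

\begin{document}
\title{\bf Well-posedness and stationarity of cracks\\ for complete damage systems in viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study a PDE system for irreversible damage in a Kelvin--Voigt solid. Both the elastic and the viscous modulus vanish in the completely damaged state, and the flow rule contains the ordinary Laplacian. For moduli such as $\chi^m$ with $m\ge2$, we prove existence, uniqueness and stability of strong solutions in every dimension, for data that may contain cracks. The completely damaged set does not move, and the solution can be continued as long as the velocity stays bounded.

For scalar displacements, and for three-dimensional bodies in torsion, we deduce \emph{global} well-posedness for data of any size. In particular, no new point becomes completely damaged in finite time. The exponent $m=2$ is sharp. The proofs combine a Harnack inequality for the flow rule with a gradient estimate for the momentum balance that does not depend on the size of the moduli.
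\end{abstract}

\noindent{\bf AMS (MOS) subject classification:} 35D35, 35K65, 35K86, 74A45, 74H20, 74H25.

\section{Introduction}

This paper is concerned with the PDE system
\begin{subequations}\label{sys}
\begin{align}
&u_{tt}-\DIV\big(a(\chi)\CC\e(u+\nu u_t)\big)=f &&\text{in }\Omega\times(0,T),\label{sys-u}\\
&\chi_t+\partial I_{(-\infty,0]}(\chi_t)-\Delta\chi+a'(\chi)\cV(u)+W'(\chi)\ni0 &&\text{in }\Omega\times(0,T),\label{sys-chi}\\
&u(0)=u_0,\quad u_t(0)=v_0,\quad\chi(0)=\chi_0 &&\text{in }\Omega,\\
&a(\chi)\CC\e(u+\nu u_t)\,n=0,\quad\partial_n\chi=0 &&\text{on }\partial\Omega\times(0,T),
\end{align}
\end{subequations}
where $\cV(u):=\frac12\CC\e(u):\e(u)$. It describes damage in a Kelvin--Voigt solid with relaxation time $\nu>0$, filling a bounded connected domain $\Omega\subset\R^d$ of class $\mathrm C^\infty$, $d\ge1$. We write $Q:=\Omega\times(0,T)$. The unknowns are the displacement $u:Q\to\R^N$ and the damage variable $\chi$, which equals $1$ in sound material and $0$ in completely damaged material. The subdifferential of the indicator function $I_{(-\infty,0]}$ imposes irreversibility, $\chi_t\le0$. We treat two settings together:
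\begin{itemize}
\item[(E)] \emph{linearized elasticity}: $N=d$ and $\e(u)=\frac12(\nabla u+\nabla u^\top)$;
\item[(S)] \emph{scalar displacements}, as in antiplane shear: $N=1$ and $\e(u)=\nabla u$.
\end{itemize}
In the theory of \textsc{Fr\'emond} \cite{Fre}, system \eqref{sys} corresponds to the energy and the dissipation
\begin{align*}
\cE(u,\chi,u_t)&:=\io\Big\{\tfrac12|u_t|^2+a(\chi)\cV(u)+\tfrac12|\nabla\chi|^2+W(\chi)\Big\}\dd x,\\
\cD(\chi,u_t,\chi_t)&:=\io\Big\{2\nu a(\chi)\cV(u_t)+|\chi_t|^2+I_{(-\infty,0]}(\chi_t)\Big\}\dd x .
\end{align*}
It is the system studied by \textsc{Lasarzik, Rocca} and \textsc{Rossi} \cite{LRR}, with viscosity tensor $\CC$ and viscous modulus $b=\nu a$. They assume $b\ge b_0>0$, whereas we consider \emph{complete damage}:
\[
a(0)=b(0)=0 .
\]
The model case is $a(\chi)=\chi^2$, with $W$ a positive multiple of $(1-\chi)^2$ or of $1-\chi$. Then $\cE$ contains the \textsc{Ambrosio--Tortorelli} functional \cite{AT} without residual stiffness.

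\subsection*{Mathematical difficulties}

As $\chi$ approaches $0$, equation \eqref{sys-u} loses its parabolicity, and the energy no longer controls the strain. The two equations then reinforce each other. A small modulus allows the strain to concentrate, and a concentrated strain lowers $\chi$ further. The literature deals with this in three ways.

The first is to stop before the degeneracy. For scalar displacements and moduli linear in $\chi$, \textsc{Bonetti, Schimperna} and \textsc{Segatti} \cite{BS,BSS} construct local solutions on a time interval on which $\chi$ stays positive.

The second is to remove the degeneracy. Under the condition $b\ge b_0$, the paper \cite{LRR} establishes global weak solutions, local strong solutions and weak-strong uniqueness. The dynamic phase-field model of \cite{BLR,LOS} keeps a residual stiffness and viscosity.

The third is to allow complete damage at the price of a stronger gradient term for $\chi$ and a much weaker notion of solution. This leads to the formulations in terms of energies and stresses of \cite{BMR,MRZ}, to the degenerate limit of \cite{RR}, and to the time-dependent domains of \cite{HK15}. These are existence results. We know of no published uniqueness theorem for \eqref{sys} in the presence of complete damage, and of no published global existence theorem for large strong solutions when the viscosity degenerates.

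There is also a question of modelling. A sharp crack cannot advance in a Kelvin--Voigt solid in accordance with Griffith's energy balance, see \cite{DML}. This \emph{viscoelastic paradox} can disappear if the viscosity degenerates near the crack \cite{CS}. Whether it occurs in phase-field models is asked in \cite{CCS}.

\subsection*{Our results}

We consider moduli with $a(0)=a'(0)=0$, such as $a(\chi)=\chi^m$ with $m\ge2$. The initial datum $\chi_0$ may vanish on a closed set $\Gamma$, across which $u_0$ and $v_0$ may jump. For uniqueness we require a Hardy inequality. It is automatic if $\Gamma=\emptyset$, and it holds for cracks along Lipschitz hypersurfaces with the usual linear profile.
\begin{enumerate}
\item In both settings, \eqref{sys} has a unique maximal strong solution, which depends Lipschitz continuously on $u_0,v_0,f$. The set $\{\chi(t)=0\}$ equals $\Gamma$ throughout. The solution can only cease to exist if the velocity becomes unbounded (Theorem \ref{thm:1}).
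\item In setting (S), and in setting (E) for bodies of revolution in torsion, the solution is global for data of any size (Theorem \ref{thm:2}). Thus complete damage neither nucleates nor spreads in finite time. This is a form of the viscoelastic paradox at a fixed phase-field length.
\item For $1\le m<2$, a sound body can reach complete damage in finite time under a Lipschitz load, even with zero velocity (Theorem \ref{thm:3}).
\end{enumerate}

Let us explain the mechanism when $\chi_0>0$. Let $K(t)\ge1$ bound $|\nabla u|$ up to time $t$. The flow rule turns out to imply $|\chi_t-\Delta\chi|\le CK^2\chi$. The parabolic Harnack inequality bounds earlier values of $\chi$ by later ones, and irreversibility gives the reverse comparison. It follows that
\[
|\nabla\log a(\chi)|\le CK,
\]
however small $\chi$ may be. On a ball of radius $c/K$ the modulus is therefore comparable to a function of time alone, which a change of the time variable removes. This gives $|\nabla u_t|\le CK(1+\sup|u_t|)$. The point is that $K$ appears to the \emph{first} power, so that
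\[
K'\le CK(1+\sup|u_t|).
\]
The result is a continuation criterion of \textsc{Beale--Kato--Majda} type \cite{BKM}. For scalar displacements and in torsion, a maximum principle bounds the velocity. Cracks are included by using $\chi_0(x)/K$ as the local length scale.

Several ingredients are borrowed. The unknown $u+\nu u_t$ is classical in Kelvin--Voigt models, cf.\ \cite{CCS}. Our one-sided bound on $\Delta\chi$ is of Lewy--Stampacchia type; such bounds were used for unidirectional diffusion by \textsc{Akagi} and \textsc{Kimura} \cite{AK}. We freeze coefficients as in Levi's parametrix method, and our comparison arguments rest on a variant of \textsc{Bony}'s maximum principle \cite{Bony}.

We do \emph{not} prove global existence for general data in setting (E) with $d\ge2$. There the problem is reduced to an $L^\infty$-bound for the velocity, which we leave open. Uniqueness is proved among strong solutions, and the proportionality $b=\nu a$ is used throughout.

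\section{Main results}

\begin{notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $W^{2,1}_p$ for the space of $L^p$-functions with two space derivatives and one time derivative in $L^p$. The geodesic distance in $\ol\Omega$ is denoted by $\rho$; it is equivalent to the Euclidean one. We set $D_r(x):=\{y\in\ol\Omega:\rho(x,y)<r\}$ and $\cL z:=\DIV(\CC\e(z))$.

Constants $c,C>0$ depend only on $\Omega,\CC,\nu,a,W$, on the number $L$ of Hypothesis \ref{h:B}, and on a bound for $\|u_0\|_X+\|v_0\|_X+\sup_{(0,T)}\|f\|_{W^{1,\infty}(\Omega)}$. Any further dependence is indicated. In particular, they do not depend on a lower bound for $\chi_0$.
\end{notation}

\subsection{Strong solutions}

\begin{hyp}[Constitutive functions]\label{h:A}
The tensor $\CC$ is constant, symmetric, and positive definite on strains. The functions $a,W\in \mathrm C^{1,1}([0,1])$ satisfy $W'(0)\le0$, and for some $c_a>0$
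\[
a\text{ is convex},\qquad a(0)=a'(0)=0,\qquad 0<ra'(r)\le c_a\,a(r)\quad\text{for }r\in(0,1].
\]
\end{hyp}

It follows that
\begin{equation}\label{a-prop}
0\le a'(r)\le Cr,\qquad a(r)\le Cr^2,\qquad a'(r)^2\le Ca(r)\qquad\text{for }r\in[0,1].
\end{equation}
Given a continuous $\chi_0:\ol\Omega\to[0,1]$, we put
\[
\Gamma:=\{\chi_0=0\},\qquad U:=\ol\Omega\setminus\Gamma,\qquad\Omega_0:=\Omega\setminus\Gamma .
\]
Let $X$ be the space of all $z\in L^\infty(\Omega;\R^N)$ that are locally Lipschitz in $U$ and satisfy
\[
[z]:=\|\chi_0\nabla z\|_{L^\infty(\Omega_0)}<\infty,\qquad\text{with the norm }\ \|z\|_X:=\|z\|_\infty+[z].
\]
Strains are computed in $\Omega_0$ and are set equal to $0$ on $\Gamma$.

\begin{hyp}[Force and data]\label{h:B}
The function $\chi_0:\ol\Omega\to[0,1]$ is Lipschitz, $\chi_0^2\in H^2(\Omega)$, $\partial_n(\chi_0^2)=0$ on $\partial\Omega$, and $\|\nabla\chi_0\|_\infty+\|\Delta(\chi_0^2)\|_\infty\le L$ for some $L\ge1$. Moreover $u_0,v_0\in X$, and $f,\nabla f\in L^\infty(\Omega\times(0,T))$ for every $T>0$.
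\end{hyp}

Thus $\chi_0\in W^{2,p}_\loc(U)$ for all $p<\infty$, and $\chi_0|\Delta\chi_0|\le C$ in $\Omega_0$.

\begin{hyp}[Hardy inequality]\label{h:C}
There is $C_H>0$ such that $\|\psi/\chi_0\|_{L^2(\Omega_0)}\le C_H\|\psi\|_{H^1(\Omega)}$ for every Lipschitz function $\psi$ on $\ol\Omega$ with compact support in $U$.
\end{hyp}

\begin{remark}
(1) If $\chi_0>0$ on $\ol\Omega$, then $X=W^{1,\infty}(\Omega;\R^N)$ and Hypothesis \ref{h:C} is trivial.

(2) Every compact set $\Gamma\subset\Omega$ is the zero set of some $\chi_0$ as in Hypothesis \ref{h:B}. Take a smooth truncation of the regularized distance from $\Gamma$ \cite[Ch.\ VI]{Ste}.

(3) Hypothesis \ref{h:C} holds if $\chi_0\ge c\operatorname{dist}(\cdot,\Gamma)$ and $\Gamma$ is a finite union of compact Lipschitz hypersurfaces, possibly with boundary, and of closures of Lipschitz domains. Indeed, such sets are uniformly fat at small scales, so Hardy's inequality \cite{Lew} applies to a compactly supported extension of $\psi$.
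\end{remark}

\begin{definition}[Strong solution]\label{def}
A pair $(u,\chi)$ is a strong solution of \eqref{sys} on $[0,T]$ if:
\begin{itemize}
\item[(i)] $u\in H^2(0,T;L^2(\Omega;\R^N))$, $u(0)=u_0$, $u_t(0)=v_0$, $\sup_{[0,T]}\|u_t\|_X<\infty$, and for a.a.\ $t$
\begin{equation}\label{mom}
\io\big\{u_{tt}\cdot\varphi+a(\chi)\CC\e(u+\nu u_t):\e(\varphi)\big\}\dd x=\io f\cdot\varphi\dd x\qquad\forall\,\varphi\in H^1(\Omega;\R^N);
\end{equation}
\item[(ii)] $\chi\in \mathrm C^0(\ol Q)\cap W^{2,1}_{p,\loc}(U\times[0,T])$ for all $p<\infty$, $0\le\chi\le\chi_0$, $\chi(0)=\chi_0$, $\partial_n\chi=0$ on $(\partial\Omega\cap U)\times(0,T)$, and
\begin{equation}\label{flow}
\chi_t=\min\big\{0,\ \Delta\chi-a'(\chi)\cV(u)-W'(\chi)\big\}\qquad\text{a.e.\ in }\Omega_0\times(0,T).
\end{equation}
\end{itemize}
\end{definition}

Equation \eqref{flow} is the pointwise form of \eqref{sys-chi}. The next statement shows that nothing is lost on $\Gamma$. Strong solutions satisfy, on all of $\Omega$, the two conditions that define the weak flow rule in \cite{HK11,LRR}, the second one as an equality.

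\begin{proposition}\label{prop:cons}
Assume Hypotheses \ref{h:A} and \ref{h:B}. Every strong solution satisfies $\chi\in L^\infty(0,T;W^{1,\infty}(\Omega))\cap H^1(0,T;L^2(\Omega))$ and
\begin{equation}\label{zero}
\{x\in\ol\Omega:\chi(x,t)=0\}=\Gamma\qquad\text{for all }t\in[0,T].
\end{equation}
For a.a.\ $t$ and all $\psi\in H^1(\Omega)\cap L^\infty(\Omega)$ with $\psi\le0$,
\begin{equation}\label{VI}
\io\big\{\chi_t\psi+\nabla\chi\cdot\nabla\psi+a'(\chi)\cV(u)\psi+W'(\chi)\psi\big\}\dd x\ge0,
\end{equation}
and for all $t\in[0,T]$
\begin{equation}\label{EDB}
\cE(u(t),\chi(t),u_t(t))+\int_0^t\cD(\chi,u_t,\chi_t)\dd s=\cE(u_0,\chi_0,v_0)+\int_0^t\!\io f\cdot u_t\dd x\dd s .
\end{equation}
\end{proposition}

\subsection{Well-posedness and continuation}

\begin{theorem}[Well-posedness with complete damage]\label{thm:1}
Assume Hypotheses \ref{h:A}, \ref{h:B} and \ref{h:C}, in setting {\rm(E)} or {\rm(S)}. There is a maximal time $T^*\in(0,\infty]$ such that \eqref{sys} has exactly one strong solution on $[0,T]$ for every $T<T^*$. One has $T^*\ge c$, and
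\begin{equation}\label{crit}
T^*<\infty\quad\Longrightarrow\quad\int_0^{T^*}\sup_{s\le t}\|u_t(s)\|_\infty\dd t=\infty .
\end{equation}
Let $(u_i,\chi_i)$, $i=1,2$, be strong solutions on $[0,T]$ with the same $\chi_0$, and denote differences by a hat. Then
\begin{equation}\label{stab}
\sup_{[0,T]}\Big(\|\wh u\|_2+\|\wh u_t\|_2+\Big\|\frac{\wh\chi}{\chi_0}\Big\|_{L^2(\Omega_0)}\Big)\le C'\Big(\|\wh u_0\|_2+\|\chi_0\e(\wh u_0)\|_2+\|\wh v_0\|_2+\|\wh f\|_{L^2(Q)}\Big),
\end{equation}
where $C'$ also depends on $T$, on $C_H$ and on $\sup_{[0,T]}\|\partial_tu_i\|_X$.
\end{theorem}

The proof occupies Sections \ref{s:est} and \ref{s:thm1}.

\subsection{Global existence}

\begin{theorem}[Global strong solutions]\label{thm:2}
Assume Hypotheses \ref{h:A} and \ref{h:B}.
\begin{enumerate}
\item In setting {\rm(S)}, system \eqref{sys} has a strong solution on $[0,T]$ for every $T>0$. It is unique if Hypothesis \ref{h:C} holds. With $\Lambda(t):=\exp(Ce^{Ct})$, it satisfies
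\begin{equation}\label{glob}
\|u_t(t)\|_\infty\le Ce^{Ct},\qquad\|u_t(t)\|_X+\|\nabla\chi(t)\|_\infty\le\Lambda(t),\qquad\chi(t)\ge\chi_0\,e^{-\Lambda(t)/\chi_0^2}\ \text{ in }U .
\end{equation}
If $W'(0)<0$, then also $\chi(t)\ge\chi_0^2/\Lambda(t)$.
\item In setting {\rm(E)} with $d=3$, let $\CC$ be isotropic and let Hypothesis \ref{h:C} hold. Suppose that $\Omega$ and $\chi_0$ are invariant under rotations about the $x_3$-axis. Suppose also that each of $u_0,v_0,f$ is the product of $(-x_2,x_1,0)$ and a rotation invariant scalar function that is bounded on bounded time intervals. Then $T^*=\infty$.
\end{enumerate}
\end{theorem}

The lower bounds in \eqref{glob} allow $\chi$ to become very small. So the diffuse damage zone may spread, although its zero set does not. The condition $a'(r)\le Cr$ cannot be replaced by any weaker power bound.

\begin{theorem}[Sharpness of the exponent]\label{thm:3}
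In setting {\rm(E)} or {\rm(S)}, let $a(r)=r^m$ with $1\le m<2$, $W=0$, $\chi_0\equiv1$ and $v_0=0$. There are $u_0\in \mathrm C^\infty_c(\Omega;\R^N)$, $T\in(0,1]$, a force with $f,\nabla f\in L^\infty(Q)$, and a strong solution on $[0,T]$ such that $u_t\equiv0$ and $\min_{\ol\Omega}\chi(T)=0$.
\end{theorem}

Theorems \ref{thm:2} and \ref{thm:3} are proved in Section \ref{s:glob}. The classical linear estimates that we use are stated in Appendix \ref{app:A}, and the maximum principle is proved in Appendix \ref{app:B}.

\section{A priori estimates}\label{s:est}

Hypotheses \ref{h:A} and \ref{h:B} are in force in this section. For $x_0\in U$ and $r\le\chi_0(x_0)/(2L)$ we have
\begin{equation}\label{whit}
\tfrac12\chi_0(x_0)\le\chi_0\le\tfrac32\chi_0(x_0)\qquad\text{on }\ol{D_r(x_0)} .
\end{equation}
Near $\Gamma$ we use the cut-off functions $\zeta_\kappa:=\min\{1,(\chi_0/\kappa-1)^+\}$. They have compact support in $U$, increase to $1$ in $U$ as $\kappa\downarrow0$, and satisfy
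\begin{equation}\label{cut}
\io\chi_0|\nabla\zeta_\kappa|\dd x\le2L\,|\{\kappa<\chi_0<2\kappa\}|\longrightarrow0 .
\end{equation}

\subsection{The flow rule}

Let $K\ge1$, and let $V$ be a measurable function with
\begin{equation}\label{V}
0\le V\le K^2\chi_0^{-2}\qquad\text{in }\Omega_0\times(0,T).
\end{equation}
We say that $\chi$ \emph{solves the flow rule with $V$} if it satisfies Definition \ref{def}(ii) with $V$ in place of $\cV(u)$. Writing $g:=a'(\chi)V+W'(\chi)$, we then have
\begin{equation}\label{flow2}
-\chi_t=(g-\Delta\chi)^+,\qquad\Delta\chi-\chi_t=\max\{\Delta\chi,g\}.
\end{equation}

\begin{proposition}\label{prop:chi}
If $\chi$ solves the flow rule with $V$ as in \eqref{V}, then in $U\times[0,T]$
\begin{align}
&|\chi_t-\Delta\chi|\le CK^2\chi_0^{-2}\chi\quad\text{a.e.},\label{chi-a}\\
&\chi_0|\nabla\chi|\le CK\chi,\label{chi-b}\\
&\chi\ge\chi_0\exp\big(-C(1+K^2t\chi_0^{-2})\big),\qquad\chi\ge c\,|W'(0)|\,K^{-2}\chi_0^2 .\label{chi-c}
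\end{align}
\end{proposition}

\begin{proof}
Put $\omega:=-W'(0)\ge0$ and $q:=C_1K^2\chi_0^{-2}$. By \eqref{a-prop} and Hypothesis \ref{h:B}, we can fix $C_1$ so that
\begin{equation}\label{q}
|g+\omega|\le q\chi,\qquad|\Delta\chi_0|\le q\chi_0 .
\end{equation}

\step{Claim 1:} \emph{$\Delta\chi\le q\chi$ a.e.\ in $\Omega_0\times(0,T)$.}

Fix $p>d+2$ and a time $t$ with $\chi(t)\in W^{2,p}_\loc(\Omega_0)$. Given a ball $B=B_r(x_0)\Subset\Omega_0$, let $\phi\in W^{2,p}(B)$ solve $\Delta\phi=q\phi$ with $\phi=\chi(t)$ on $\partial B$. By \eqref{q} and the elliptic maximum principle, $\phi\le\chi_0$. Since $\chi$ decreases in time, $\psi:=\phi-\chi$ is nonpositive on the parabolic boundary of $B\times(0,t)$. Where $\psi>0$ we have $g\le q\chi\le q\phi=\Delta\phi$, and so $\psi_t\le(\Delta\psi)^+$ by \eqref{flow2}. Lemma \ref{l:max} gives $y:=\chi(t)-\phi\ge0$ in $B$.

Now $y=0$ on $\partial B$ and $-\Delta y+qy=k:=q\chi(t)-\Delta\chi(t)$. Let $x_0$ be an $L^p$-Lebesgue point of $k$. As $r\downarrow0$, the functions $r^{-2}y(x_0+rx)$ converge in $W^{2,p}(B_1)$ to $k(x_0)(1-|x|^2)/(2d)$. Hence $k(x_0)\ge0$.

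\step{Claim 2:} \emph{the second inequality in \eqref{chi-c} and estimate \eqref{chi-a} hold.}

Let $\underline\chi:=\kappa\omega K^{-2}\chi_0^2$ with $\kappa:=(C_1+L+\omega)^{-1}$. Then $\underline\chi\le\chi_0$. Where $\psi:=\underline\chi-\chi$ is positive,
\[
g\le q\underline\chi-\omega=(\kappa C_1-1)\omega\le-\kappa L\omega\le\Delta\underline\chi ,
\]
so that $\psi_t\le(\Delta\psi)^+$. Since $\psi\le\chi_0$, Lemma \ref{l:max} applies in $U$ and gives $\chi\ge\underline\chi$. Thus $\omega\le Cq\chi$, and $|g|\le Cq\chi$ by \eqref{q}. Claim 1 and the second identity in \eqref{flow2} now yield \eqref{chi-a}.

\step{Claim 3:} \emph{estimate \eqref{chi-b} and the first inequality in \eqref{chi-c} hold.}

Set $\chi(t):=\chi_0$ for $t<0$. The extended function is nonincreasing in time, and by \eqref{q} it still satisfies \eqref{chi-a}. Let $x_0\in U$, $t\le T$ and $r:=c\chi_0(x_0)/K$. For small $c$, \eqref{whit} gives $|\chi_t-\Delta\chi|\le r^{-2}\chi$ in $D_r(x_0)\times(t-r^2,t)$. Monotonicity in time and the Harnack inequality \eqref{harn} imply
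\begin{equation}\label{ell-harn}
\sup_{D_{r/2}(x_0)\times(t-r^2/4,\,t)}\chi\ \le\ \sup_{D_{r/2}(x_0)}\chi(\cdot,t-r^2/4)\ \le\ C\chi(x_0,t).
\end{equation}
By \eqref{grad}, $r|\nabla\chi(x_0,t)|\le C\chi(x_0,t)$, which is \eqref{chi-b}. Finally, \eqref{ell-harn} gives $\chi(x_0,t)\ge c\chi(x_0,t-r^2/4)$. After at most $1+4t/r^2$ such steps we reach a negative time, where $\chi=\chi_0$.
\end{proof}

\subsection{The momentum balance}

Let $u$ have the regularity of Definition \ref{def}(i), and let $0\le\chi\le\chi_0$. By \eqref{a-prop}, the stress $a(\chi)\CC\e(u+\nu u_t)$ is bounded by a multiple of $\chi_0$. Test with $\zeta_\kappa\varphi$ and use \eqref{cut}. This shows that \eqref{mom} is equivalent to the following two conditions:
\begin{equation}\label{local}
\text{\eqref{mom} holds for Lipschitz $\varphi$ with compact support in $U$;}\qquad u_{tt}=f\ \text{ a.e.\ on }\Gamma .
\end{equation}
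It also shows that \eqref{mom} then holds for every $\varphi\in X$. In terms of
\[
w:=u+\nu u_t,\qquad b:=\nu a(\chi),\qquad F:=u_t+\nu f=\nu^{-1}(w-u)+\nu f,
\]
the momentum balance reads
\begin{gather}
\io\big\{w_t\cdot\varphi+b\,\CC\e(w):\e(\varphi)\big\}\dd x=\io F\cdot\varphi\dd x\qquad\forall\,\varphi\in X,\label{w}\\
u(t)=e^{-t/\nu}u_0+\frac1\nu\int_0^te^{-(t-s)/\nu}w(s)\dd s .\label{volt}
\end{gather}
The constant in the following local estimate does not depend on the size of $b$, nor on the way it varies in time.

\begin{lemma}\label{l:loc}
Let $x_0\in\Omega$, $0<r\le1$, $0<\delta\le\frac12$, $D:=D_r(x_0)$ and $t_0<t$. Let $b>0$ be continuous on $\ol D\times[t_0,t]$, with $|\nabla b|\le b/r$. Let $w\in H^1(t_0,t;L^2(D))$ satisfy \eqref{w} for all Lipschitz $\varphi$ that vanish outside $D$. Assume that $w,\nabla w,F,\nabla F$ are bounded and that $w(t)$ is differentiable at $x_0$. Put
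\[
\cN(z):=\|z\|_{L^\infty(D)}+r\|\nabla z\|_{L^\infty(D)},\qquad\tau(s):=\int_s^tb(x_0,s')\dd s' .
\]
If $\tau(t_0)\le\delta^2r^2$, then
\begin{equation}\label{loc}
|w(x_0,t)|+r|\nabla w(x_0,t)|\le C\delta\sup_{[t_0,t]}\cN(w)+C\int_{t_0}^t\cN(F)\dd s+C\cN(w(t_0)),
\end{equation}
with $C$ depending only on $\Omega$ and $\CC$. If $\tau(t_0)=\delta^2r^2$, the last term may be replaced by $C\delta^{-1}\|w(t_0)\|_{L^\infty(D)}$.
\end{lemma}

\begin{proof}
Write $\mu(s):=b(x_0,s)$, $\rho:=\rho(x_0,\cdot)$ and $\zeta:=\min\{1,(2-2\rho/r)^+\}$. In $D$ we have
\begin{equation}\label{freeze}
b\le C\mu,\qquad|b-\mu|\le C\mu\rho/r,\qquad|\nabla\zeta|\le C\rho/r^2\le C/r .
\end{equation}
Let $S_\tau$ be the semigroup and $G_\tau$ the Green matrix from Appendix \ref{app:A}. Fix $\theta\in(0,\frac12)$ and $x\in\Omega$, and let $\phi(y,s)$ be the $i$-th row of $G_{\tau(s)+\theta}(x,y)$. Then $\phi_s=-\mu\cL\phi$ and $\CC\e(\phi)n=0$ on $\partial\Omega$. Differentiating $\io\zeta w\cdot\phi\dd y$ in $s$ and testing \eqref{w} with $\zeta\phi$, we obtain
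\begin{equation}\label{rep}
S_\theta(\zeta w(t))=S_{\tau(t_0)+\theta}(\zeta w(t_0))+\int_{t_0}^tS_{\tau(s)+\theta}(\zeta F(s))\dd s+\int_{t_0}^tI(\cdot,s)\dd s,
\end{equation}
where
\[
I_i(x,s):=\int_D\big\{(\mu-b)\zeta\,\CC\e(w):\e(\phi)-b\,\CC\e(w):(\phi\otimes\nabla\zeta)+\mu\,\CC\e(\phi):(w\otimes\nabla\zeta)\big\}\dd y .
\]
By \eqref{freeze}, the integrand is bounded by $C\mu r^{-2}\cN(w)(\rho|\nabla_y\phi|+|\phi|)$. Its $x$-gradient obeys the same bound with $\nabla_x\phi$ in place of $\phi$. At $x=x_0$, the Gaussian estimates \eqref{gauss} therefore give
\[
|I(x_0,s)|+r|\nabla I(x_0,s)|\le C\mu(s)\big(r^{-2}+r^{-1}\tau(s)^{-1/2}\big)\cN(w(s)).
\]
Since $\tau'=-\mu$, the integral of the right-hand side over $(t_0,t)$ is at most
\[
C\big(r^{-2}\tau(t_0)+2r^{-1}\tau(t_0)^{1/2}\big)\sup\cN(w)\le C\delta\sup\cN(w).
\]
The first two terms on the right of \eqref{rep} are estimated by \eqref{semi}, using $\|\zeta z\|_\infty+r\|\nabla(\zeta z)\|_\infty\le C\cN(z)$. The two alternatives in \eqref{semi} give the two forms of the last term in \eqref{loc}. We conclude by letting $\theta\downarrow0$, with the help of \eqref{point}.
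\end{proof}

\begin{proposition}\label{prop:u}
Let $\chi$ solve the flow rule with some $V$ as in \eqref{V}, and let $u$ satisfy Definition \ref{def}(i) with this $\chi$. Then
\begin{align}
\sup_{[0,T]}\|u_t\|_X&\le C(K,T),\label{u-a}\\
\sup_{[0,T]}\,[u_t]&\le Ce^{CT}K\Big(1+\sup_{[0,T]}\|u_t\|_\infty\Big).\label{u-b}
\end{align}
\end{proposition}

\begin{proof}
For $x_0\in\Omega_0$ let $r:=c\chi_0(x_0)/K$. By Proposition \ref{prop:chi} and Hypothesis \ref{h:A},
\[
b>0,\qquad|\nabla b|\le c_a\,b\,|\nabla\chi|/\chi\le CKb/\chi_0\qquad\text{in }U\times[0,T].
\]
In view of \eqref{whit}, we can fix $c$ so small that Lemma \ref{l:loc} applies in $D_r(x_0)$. Put $\|z\|_K:=K\|z\|_\infty+[z]$. Then $K\cN(z)\le C\|z\|_K$, while $K$ times the left-hand side of \eqref{loc} controls $K|w|+\chi_0|\nabla w|$ at $(x_0,t)$. For each $t$, the function $w(t)$ is differentiable at almost every $x_0\in\Omega_0$. The suprema that we absorb below are finite by Definition \ref{def}(i).

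\step{Claim 1:} \emph{estimate \eqref{u-a} holds.}

Let $Y(t):=\sup_{[0,t]}\|w\|_K$. By \eqref{volt}, $\|F(s)\|_K\le C(Y(s)+K)$. Since $b\le C\chi_0^2$, the condition $\tau(t_0)\le\delta^2r^2$ holds at every $x_0$ as soon as $t-t_0\le\vartheta:=c'\delta^2K^{-2}$. On $\Gamma$ we simply have $w_t=F$. So \eqref{loc} gives
\[
Y(t)\le C\delta Y(t)+C\vartheta\,(Y(t)+K)+CY(t_0)\qquad\text{for }t_0\le t\le t_0+\vartheta .
\]
For small $\delta$ we obtain $Y(t)\le C(Y(t_0)+K)$. Iterating and using \eqref{volt}, we get \eqref{u-a}.

\step{Claim 2:} \emph{estimate \eqref{u-b} holds.}

Let $M:=1+\sup_{[0,T]}\|u_t\|_\infty$ and $y(t):=\sup_{[0,t]}[w]$. Then $\|w\|_\infty\le C(1+T)M$. By \eqref{volt}, $[u_t(s)]\le C(1+y(s))$, so that $\|F(s)\|_K\le C(KM+y(s))$. Given $(x_0,t)$, we choose $t_0=0$ if $\tau(0)\le\delta^2r^2$. Otherwise we choose $t_0$ with $\tau(t_0)=\delta^2r^2$ and use the second form of \eqref{loc}. The two cases together give
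\[
y(t)\le C\delta y(t)+C\delta^{-1}(1+T)KM+C\int_0^t\big(KM+y(s)\big)\dd s .
\]
We fix $\delta$ small and apply Gronwall's lemma.
\end{proof}

\subsection{The coupled estimate}

For $R\in[1,\infty]$, the \emph{truncated system} is obtained by replacing $\cV(u)$ in \eqref{flow} with
\[
\cV_R(u):=\min\{\cV(u),R^2\chi_0^{-2}\}.
\]
Thus $R=\infty$ corresponds to \eqref{sys}. For a strong solution of the truncated system we put
\[
K(t):=1+[u_0]+\int_0^t[u_t]\dd s,\qquad M(t):=1+\sup_{[0,t]}\|u_t\|_\infty .
\]
There is $C_0\ge1$, depending only on $\CC$, such that
\begin{equation}\label{inactive}
\cV(u(s))\le C_0^2K(t)^2\chi_0^{-2}\qquad\text{for }s\le t .
\end{equation}
In particular, the pair solves \eqref{sys} on $[0,t]$ whenever $C_0K(t)\le R$.

\begin{corollary}\label{cor}
Every strong solution of the truncated system satisfies, with $C$ independent of $R$,
\begin{equation}\label{key}
K(t)\le K(0)\exp\Big(C\int_0^te^{Cs}M(s)\dd s\Big).
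\end{equation}
\end{corollary}

\begin{proof}
By \eqref{inactive}, Proposition \ref{prop:u} applies on $[0,t]$ with the constant $C_0K(t)$ in \eqref{V}. It gives $K'(t)=[u_t(t)]\le Ce^{Ct}M(t)K(t)$ for a.a.\ $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cons}]
By \eqref{inactive}, Proposition \ref{prop:chi} applies with $V=\cV(u)$ and $K=C_0K(T)$. Then \eqref{chi-c} gives \eqref{zero}, and \eqref{chi-b} gives $|\nabla\chi|\le CK$ in $\Omega_0$. Since $\chi$ is continuous and vanishes on $\Gamma$, it belongs to $L^\infty(0,T;W^{1,\infty}(\Omega))$.

Multiply the identity $\chi_t^2=\chi_t(\Delta\chi-g)$ by $\zeta_\kappa$ and integrate. By monotonicity, $\int_0^T|\chi_t|\dd t\le\chi_0$ and $\int_0^T|\partial_ta(\chi)|\cV(u)\dd t\le CK^2$. The first bound and \eqref{cut} show that the term containing $\nabla\zeta_\kappa$ tends to $0$. Hence $\chi_t\in L^2(Q)$ and
\[
\int_0^t\!\io\big\{|\chi_t|^2+\partial_ta(\chi)\,\cV(u)\big\}\dd x\dd s+\io\big\{\tfrac12|\nabla\chi|^2+W(\chi)\big\}\dd x\,\Big|_0^t=0 .
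\]
Adding \eqref{mom} tested with $u_t\in X$, we obtain \eqref{EDB}.

To prove \eqref{VI}, multiply $\chi_t-\Delta\chi+g\le0$ by $\beta_\kappa\psi$, where $\beta_\kappa:=\min\{1,(\chi/\kappa-1)^+\}$, and integrate by parts. The term $\io\psi\nabla\chi\cdot\nabla\beta_\kappa\dd x$ is nonpositive and can be dropped. Letting $\kappa\downarrow0$, with monotone convergence in the term containing $\cV(u)$, we obtain \eqref{VI} with $\Omega_0$ in place of $\Omega$. Almost everywhere on $\Gamma$ the integrand equals $W'(0)\psi\ge0$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{s:thm1}

We first solve the truncated system on an arbitrary time interval. We then prove \eqref{stab} and remove the truncation.

\subsection{Existence for the truncated system}

\begin{lemma}\label{l:flow}
Let $\min\chi_0>0$ and $0\le V\in L^\infty(Q)$. Then exactly one function $\chi$ solves the flow rule with $V$.
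\end{lemma}

\begin{proof}
Extend $a'$ and $W'$ by constants outside $[0,1]$, and write $g(\chi):=a'(\chi)V+W'(\chi)$. Let $A$ bound both $|g|$ and $|\Delta\chi_0|$. Let $J_\lambda:=(1-\lambda\Delta)^{-1}$ be the Neumann resolvent, which preserves order, and put $\Delta_\lambda:=\Delta J_\lambda=(J_\lambda-1)/\lambda$. The problem
\[
\partial_t\chi_\lambda=\min\{0,\Delta_\lambda\chi_\lambda-g(\chi_\lambda)\},\qquad\chi_\lambda(0)=\chi_0,
\]
is an ODE in $L^2(\Omega)$ with Lipschitz right-hand side, so it has a global solution.

Initially $\Delta_\lambda\chi_0=J_\lambda\Delta\chi_0\le A$. At almost every point where $\Delta_\lambda\chi_\lambda>A$ we have $\partial_t\chi_\lambda=0$, and therefore $\partial_t\Delta_\lambda\chi_\lambda=\lambda^{-1}J_\lambda\partial_t\chi_\lambda\le0$. Hence $\Delta_\lambda\chi_\lambda\le A$ a.e.\ in $Q$. As in \eqref{flow2}, it follows that $|\partial_t\chi_\lambda-\Delta_\lambda\chi_\lambda|\le A$. Recall that
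\begin{equation}\label{yos}
\|\nabla J_\lambda z\|_2^2\le-\io z\,\Delta_\lambda z\dd x\le\|\nabla z\|_2^2 .
\end{equation}
Testing with $\partial_t\chi_\lambda$, we thus bound $\partial_t\chi_\lambda$ and $\Delta_\lambda\chi_\lambda$ in $L^2(Q)$. Consequently $J_\lambda\chi_\lambda=\chi_\lambda+\lambda\Delta_\lambda\chi_\lambda$ is bounded in $W^{2,1}_2(Q)$. Along a subsequence, it converges weakly in this space to some $\chi$, and $\chi_\lambda\to\chi$ in $L^2(Q)$. The limit satisfies the initial and boundary conditions and $|\chi_t-\Delta\chi|\le A$. So $\chi\in W^{2,1}_p(Q)$ for all $p<\infty$.

We have $\chi_t\le0$ and $\eta:=\Delta\chi-g(\chi)-\chi_t\ge0$. The corresponding functions $\eta_\lambda$ satisfy $\eta_\lambda\partial_t\chi_\lambda=0$. By \eqref{yos} and weak lower semicontinuity,
\[
0=\lim_{\lambda\to0}\iint_Q\eta_\lambda\partial_t\chi_\lambda\le\tfrac12\|\nabla\chi_0\|_2^2-\tfrac12\|\nabla\chi(T)\|_2^2-\iint_Q\chi_t\big(\chi_t+g(\chi)\big)=\iint_Q\eta\chi_t .
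\]
Hence $\eta\chi_t=0$, which is the flow rule.

Where $\chi<0$ we have $g(\chi)=W'(0)\le0$. So Lemma \ref{l:max}, applied to $-\chi$, gives $\chi\ge0$. The same lemma, applied to the difference of two solutions, gives uniqueness, because $g$ is Lipschitz in $\chi$.
\end{proof}

\begin{proposition}\label{prop:trunc}
Under Hypotheses \ref{h:A} and \ref{h:B}, the truncated system has a strong solution on $[0,T]$ for all $R\in[1,\infty)$ and $T>0$.
\end{proposition}

\begin{proof}
\step{Step 1: approximate data.}
For $h\in(0,1)$ let $\chi_0^h:=(h+(1-h)\chi_0^2)^{1/2}$. This function satisfies Hypothesis \ref{h:B} with the same $L$, and $\max\{\chi_0,\sqrt h\}\le\chi_0^h\le1$. For $z\in X$ put $P_hz:=\chi_0z/\chi_0^h$. Then $P_hz$ is Lipschitz on $\ol\Omega$, it converges to $z$ in $W^{1,\infty}_\loc(U)$, and
\[
\|P_hz\|_\infty+\|\chi_0^h\nabla P_hz\|_\infty\le C\|z\|_X .
\]
Since $\chi_0^h(x)\le\chi_0^h(y)\big(1+L\rho(x,y)/\sqrt h\big)$, we also have
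\[
\chi_0^h(x)\,|P_hz(y)-P_hz(x)|\le C\|z\|_X\,\rho(x,y)\big(1+\rho(x,y)/\sqrt h\big).
\]
We take $u_0^h:=P_hu_0$ and $w_0^h:=S_hP_h(u_0+\nu v_0)$. The function $w_0^h$ is smooth and satisfies $\CC\e(w_0^h)n=0$. The last inequality, \eqref{gauss} and the fact that $S_h$ preserves constants show that $\|w_0^h\|_\infty+\|\chi_0^h\nabla w_0^h\|_\infty\le C$. They also show that $w_0^h\to u_0+\nu v_0$ locally uniformly in $U$.

\step{Step 2: a retarded problem.}
Set $u^h(t):=u_0^h$ for $t\le0$. We look for a pair $(u^h,\chi^h)$ that satisfies \eqref{w}--\eqref{volt} with the data of Step 1, and the flow rule with initial value $\chi_0^h$ and with
\[
V^h(t):=\min\big\{\cV(u^h(t-h)),\,R^2(\chi_0^h)^{-2}\big\}.
\]
Suppose that $u^h$ is known up to time $(k-1)h$. Lemma \ref{l:flow} provides $\chi^h$ on $[0,kh]$. By Proposition \ref{prop:chi}, $b^h:=\nu a(\chi^h)$ is continuous, positive and Lipschitz in space. Then \eqref{w}--\eqref{volt} is a linear parabolic system with a Volterra term of order zero. By Appendix \ref{app:A} and successive approximations, it has a unique solution $w^h\in W^{2,1}_p(\Omega\times(0,kh))$, for all $p<\infty$. In particular $\nabla w^h$ is bounded. Uniqueness in both subproblems makes the steps consistent, so we reach $T$.

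Propositions \ref{prop:chi} and \ref{prop:u} apply with $\chi_0^h$ in place of $\chi_0$ and with $K=R$. Hence \eqref{chi-a}--\eqref{chi-c} hold uniformly in $h$, and
\begin{equation}\label{unif}
\sup_{[0,T]}\big(\|u_t^h\|_\infty+\|\chi_0^h\nabla u_t^h\|_\infty\big)\le C(R,T).
\end{equation}
Multiply the equation for $w^h$ by $w^h_t$. Since $b^h_t\le0$, we find
\[
\iint_Q|w_t^h|^2\le\iint_Q|F^h|^2+2\io b^h(0)\,\cV(w_0^h)\dd x\le C(R,T).
\]

\step{Step 3: limit passage.}
Extend $\chi^h$ by $\chi_0^h$ to negative times. By \eqref{chi-a} and local $L^p$-estimates, $\chi^h$ is bounded in $W^{2,1}_{p,\loc}(U\times[0,T])$. Along a subsequence, $\chi^h\to\chi$ and $\nabla\chi^h\to\nabla\chi$ locally uniformly in $U\times[0,T]$. Since $0\le\chi\le\chi_0$, the extension of $\chi$ by $0$ on $\Gamma$ is continuous.

On compact subsets of $\Omega_0$, the coefficients $b^h$ are uniformly positive and uniformly Lipschitz in space. The bound on $w_t^h$ and interior elliptic regularity therefore bound $w^h$ in $L^2(0,T;H^2_\loc(\Omega_0))$. By the Aubin--Lions lemma, $w^h\to w$ in $L^2(0,T;H^1_\loc(\Omega_0))$ along a further subsequence. By \eqref{volt}, $u^h\to u$ in $\mathrm C^0([0,T];H^1_\loc(\Omega_0))$. As the $V^h$ are locally bounded, $V^h\to\cV_R(u)$ in $L^2_\loc(U\times[0,T])$.

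We can now pass to the limit in the momentum balance for test functions with compact support in $U$. On $\Gamma$ we define $u$ by $u_{tt}=f$ and the initial conditions. By \eqref{local} and \eqref{unif}, $u$ satisfies Definition \ref{def}(i).

The inequalities $\chi_t\le0$ and $\eta:=\Delta\chi-g-\chi_t\ge0$ pass to the limit. For every Lipschitz $\zeta$ with compact support in $U$,
\[
\iint_Q\zeta^2\eta\chi_t=-\frac12\io\zeta^2|\nabla\chi|^2\dd x\,\Big|_0^T-\iint_Q\zeta\chi_t\big(\zeta\chi_t+\zeta g+2\nabla\zeta\cdot\nabla\chi\big).
\]
The right-hand side is upper semicontinuous under the above convergences, and it vanishes for the approximate solutions. Thus $\iint_Q\zeta^2\eta\chi_t\ge0$, whence $\eta\chi_t=0$.
\end{proof}

\subsection{Uniqueness and stability}

We prove \eqref{stab}. Here constants may depend on the same quantities as $C'$. Let $Z$ be the square of the bracket on the right-hand side of \eqref{stab}. Put $a_i:=a(\chi_i)$, $B:=a_1+a_2$ and
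\[
Y(t):=\|\wh u(t)\|_2^2+\|\wh w(t)\|_2^2+\int_0^t\!\io B|\e(\wh w)|^2\dd x\dd s .
\]

\step{Step 1: the momentum balance.}
We have
\[
a_1\e(w_1)-a_2\e(w_2)=\tfrac12B\,\e(\wh w)+\tfrac12(a_1-a_2)\,\e(w_1+w_2).
\]
By \eqref{a-prop} and the convexity of $a$, $|a_1-a_2|\le C\sqrt B\,|\wh\chi|$. Moreover $|\e(w_i)|\le C/\chi_0$. Test the difference of the equations \eqref{w} with $\wh w\in X$, and use $\nu\wh u_t=\wh w-\wh u$. Young's inequality gives
\begin{equation}\label{Y}
Y(t)\le CZ+C\int_0^t\Big(Y(s)+\|\wh\chi(s)/\chi_0\|_{L^2(\Omega_0)}^2\Big)\dd s .
\end{equation}

\step{Step 2: a stationary barrier for $\wh\chi$.}
Fix $t$ and define the bounded function
\[
H:=\sqrt{B(0)}\,|\e(\wh u_0)|+\frac1\nu\int_0^t\sqrt{B(s)}\,|\e(\wh w(s))|\dd s,\qquad\text{so that}\quad\|H\|_2^2\le C(Z+Y(t)).
\]
Since $B$ decreases in time, \eqref{volt} gives $\sqrt{B(s)}\,|\e(\wh u(s))|\le H$ for all $s\le t$. By \eqref{a-prop}, there is then a constant $C_*$ with
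\begin{equation}\label{H}
a'(\chi_i)\,|\cV(u_1)-\cV(u_2)|\le C_*H/\chi_0\qquad\text{in }\Omega_0\times(0,t),\quad i=1,2 .
\end{equation}
Let $H^1_\Gamma$ be the closure in $H^1(\Omega)$ of the Lipschitz functions with compact support in $U$. By Hypothesis \ref{h:C} and the Lax--Milgram lemma, there is $\Psi\in H^1_\Gamma$ with
\[
\io\{\nabla\Psi\cdot\nabla\phi+\Psi\phi\}\dd x=C_*\int_{\Omega_0}\frac{H\phi}{\chi_0}\dd x\quad\forall\,\phi\in H^1_\Gamma,\qquad\|\Psi/\chi_0\|_{L^2(\Omega_0)}\le C\|H\|_2 .
\]
Testing with $\Psi^-$ shows that $\Psi\ge0$. By elliptic regularity, $\Psi\in W^{2,p}_\loc(U)$ for all $p<\infty$, and $\partial_n\Psi=0$ on $\partial\Omega\cap U$.

Let $\ell$ be the Lipschitz constant of $W'$, and put $\psi(s):=\wh\chi(s)-e^{(1+\ell)s}\Psi$ for $s\in[0,t]$. Where $\psi>0$ we have $\chi_1>\chi_2$. There the convexity of $a$ and \eqref{H} give $g_2-g_1\le C_*H/\chi_0+\ell\wh\chi$. By \eqref{flow} and the equation $\Delta\Psi=\Psi-C_*H/\chi_0$,
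\[
\wh\chi_s\le(\Delta\wh\chi+g_2-g_1)^+\le(\Delta\psi)^++e^{(1+\ell)s}\Psi+\ell\wh\chi .
\]
This means that $\psi_s\le(\Delta\psi)^++\ell\psi$ where $\psi>0$. Since $\psi(0)\le0$ and $\psi\le\chi_0$, Lemma \ref{l:max} applies in $U$ and gives $\psi\le0$. Exchanging the two solutions, we get $|\wh\chi(t)|\le C\Psi$. Hence
\[
\|\wh\chi(t)/\chi_0\|_{L^2(\Omega_0)}^2\le C(Z+Y(t)).
\]
Together with \eqref{Y} and Gronwall's lemma, this proves \eqref{stab}, and in particular uniqueness.

\subsection{Conclusion of the proof of Theorem \ref{thm:1}}

Take $R:=2C_0K(0)$, and a solution of the truncated system on $[0,1]$. By \eqref{u-a}, $K'\le C$. So $K(t)\le2K(0)$ for $t\le c$, and by \eqref{inactive} we have a strong solution of \eqref{sys} on $[0,c]$. Let $T^*$ be the supremum of all $T$ for which a strong solution exists on $[0,T]$. By uniqueness, these solutions are restrictions of a single pair $(u,\chi)$.

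Suppose that $T^*<\infty$ and that the integral in \eqref{crit} is finite. By Corollary \ref{cor}, $K\le\ol K$ on $[0,T^*)$ for some $\ol K<\infty$. Solve the truncated system on $[0,T^*+1]$ with $R:=2C_0\ol K$, and let $K_R$ be the corresponding function $K$. It is continuous and nondecreasing. Let $T_1$ be the largest time with $K_R(T_1)\le2\ol K$. On $[0,T_1]$ the truncation is inactive, so $T_1\le T^*$, and therefore $K_R(T_1)=2\ol K$. On the other hand, uniqueness gives $K_R=K\le\ol K$ on $[0,T_1)$. This contradiction proves \eqref{crit}. \hfill$\square$

\section{Proofs of Theorems \ref{thm:2} and \ref{thm:3}}\label{s:glob}

\subsection{A maximum principle for the velocity}

\begin{lemma}\label{l:vel}
Let $\xi\equiv1$ in setting {\rm(S)}, or $\xi:=(-x_2,x_1,0)$ in setting {\rm(E)} with $d=3$. Let $u$ satisfy Definition \ref{def}(i) with some $0\le\chi\le\chi_0$. Assume that $u(t)$ is parallel to $\xi$ a.e.\ for every $t$, and that $|u_0|+|w(0)|+\nu|f|\le k_0|\xi|$. Then
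\[
|u(t)|,\ |w(t)|\le k(t)|\xi|,\qquad\text{where }k(t):=k_0e^{(1+2/\nu)t}.
\]
\end{lemma}

\begin{proof}
Let $\varphi:=(|w|-k|\xi|)^+\,w/|w|$. This is a Lipschitz function of $w$ and $k|\xi|$, so $\varphi(t)\in X$. Near a point of $\Omega_0$ at which $\varphi\ne0$ and $\xi\ne0$, we have $\varphi=w-k\xi$ or $\varphi=w+k\xi$. Since $\e(\xi)=0$, it follows that $\CC\e(w):\e(\varphi)\ge0$ a.e. Testing \eqref{w} with $\varphi$, we get
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|\varphi\|_2^2=\io\big\{w_t\cdot\varphi-k'|\xi||\varphi|\big\}\dd x\le\io\big(|F|-k'|\xi|\big)|\varphi|\dd x .
\]
Now $|w|\le k|\xi|+|\varphi|$, and \eqref{volt} gives $|u|\le k|\xi|+\nu^{-1}\int_0^t|\varphi|\dd s$. Hence
\[
|F|\le k'|\xi|+C|\varphi|+C\int_0^t|\varphi|\dd s .
\]
As $\varphi(0)=0$, Gronwall's lemma yields $\varphi\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\emph{Part 1.} Fix $T$ and $R<\infty$, and let $(u,\chi)$ be given by Proposition \ref{prop:trunc}. Lemma \ref{l:vel} gives $M(t)\le Ce^{Ct}$. Corollary \ref{cor} then gives $K(t)\le\exp(Ce^{Ct})$. The constants do not depend on $R$. So if $R$ has been chosen large enough, \eqref{inactive} shows that $(u,\chi)$ solves \eqref{sys} on $[0,T]$. The remaining bounds follow from \eqref{chi-b}, \eqref{chi-c} and \eqref{u-b}, applied on $[0,t]$ with the constant $C_0K(t)$. Uniqueness is contained in Theorem \ref{thm:1}.

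\medskip\noindent
\emph{Part 2.} Let $\xi:=(-x_2,x_1,0)$, and let $O$ be an orthogonal matrix that fixes the $x_3$-axis pointwise. Then $\xi(Ox)=(\det O)\,O\xi(x)$, and $O$ preserves every rotation invariant set and scalar function. The system is isotropic, and it is invariant under $(u,f)\mapsto(-u,-f)$. Hence
\[
\big((\det O)\,O^\top u(Ox,t),\ \chi(Ox,t)\big)
\]
is a strong solution with the same data. By uniqueness it equals $(u,\chi)$.

For $x\in\Omega_0$ off the axis, let $O$ be the reflection in the plane through $x$ and the axis. Since $u(t)$ is continuous in $\Omega_0$, we find $u(x,t)=-Ou(x,t)$. So $u(x,t)$ is parallel to $\xi(x)$. On $\Gamma$ the same follows from $u_{tt}=f$. By Lemma \ref{l:vel}, $u_t$ is bounded on every bounded subinterval of $[0,T^*)$. Therefore $T^*=\infty$ by \eqref{crit}. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:3}}

Fix a ball $B_r(x_0)\Subset\Omega$. Let $k:=2/(2-m)$, and for $0\le t<1$ and $x\in B_r(x_0)$ put
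\[
\ol\chi:=s^k,\qquad s:=1-t+|x-x_0|^2/r^2\in(0,2].
\]
Since $k(m-1)=k-2$, there is $A>0$ with $\ol\chi_t-\Delta\ol\chi\ge-As^{k-2}=-A\ol\chi^{\,m-1}$. Moreover $\ol\chi\ge1$ on the parabolic boundary. Choose $u_0\in \mathrm C_c^\infty(\Omega;\R^N)$ with $m\cV(u_0)\ge A$ on $B_r(x_0)$. Let $\chi$ be the positive classical solution of
\[
\chi_t-\Delta\chi+m\cV(u_0)\chi^{m-1}=0,\qquad\partial_n\chi=0,\qquad\chi(0)=1,
\]
on its maximal interval $[0,T)$. By comparison, $\chi\le1$, and then $\chi(t+h)\le\chi(t)$ for $h>0$. So $\chi_t\le0$, and \eqref{flow} holds with $u\equiv u_0$. Comparison also gives $\chi(x_0,t)\le(1-t)^k$. Thus $T\le1$, and $\min\chi(t)\to0$ as $t\uparrow T$.

The reaction term is bounded, so $\chi\in W^{2,1}_p(Q)$ for all $p<\infty$. The reaction term is then H\"older continuous on $\ol Q$, and Schauder's estimates \cite[Ch.\ IV]{LSU} bound $\nabla^2\chi$. Since $\chi\ge0$, Taylor's formula gives $|\nabla\chi|^2\le C\chi$ on the support of $u_0$. It follows that
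\[
\nabla^2(\chi^m)=m\chi^{m-1}\nabla^2\chi+m(m-1)\chi^{m-2}\nabla\chi\otimes\nabla\chi
\]
is bounded there. Hence $f:=-\DIV(\chi^m\CC\e(u_0))$ and $\nabla f$ are bounded in $Q$, and $(u_0,\chi)$ is the required solution. \hfill$\square$

\appendix
\section{Linear parabolic estimates}\label{app:A}

\subsubsection*{The traction problem}
The operator $\partial_t-\cL$ is parabolic in the sense of Petrovskii. By Korn's inequality, the boundary condition $\CC\e(z)n=0$ satisfies the complementing condition. We use two consequences.

First, let $b$ be continuous and positive on $\ol Q$, with $\nabla b$ bounded. Let $F\in L^p(Q)$ with $d+2<p<\infty$, and let $z_0$ be smooth with $\CC\e(z_0)n=0$. Then the problem $z_t-\DIV(b\,\CC\e(z))=F$, $\CC\e(z)n=0$, $z(0)=z_0$ has a unique solution in $W^{2,1}_p(Q)$, which depends continuously on the data \cite{Sol}.

Second, let $S_\tau$ be the self-adjoint semigroup generated by $\cL$ with this boundary condition. It has a smooth matrix kernel with $G_\tau(x,y)=G_\tau(y,x)^\top$. By \cite{EI,Iva},
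\begin{equation}\label{gauss}
|\nabla_x^j\nabla_y^kG_\tau(x,y)|\le C\tau^{-(d+j+k)/2}e^{-c\rho(x,y)^2/\tau}\qquad\text{for }j,k\in\{0,1\},\ 0<\tau\le1 .
\end{equation}
Since $S_\tau$ preserves constants, $\nabla S_\tau z(x)=\io\nabla_xG_\tau(x,y)(z(y)-z(x))\dd y$. Hence, for $\tau\le1$,
\begin{equation}\label{semi}
\|S_\tau z\|_\infty\le C\|z\|_\infty,\qquad\|\nabla S_\tau z\|_\infty\le C\min\big\{\|\nabla z\|_\infty,\ \tau^{-1/2}\|z\|_\infty\big\}.
\end{equation}
If $z$ is Lipschitz and differentiable at $x_0\in\Omega$, then
\begin{equation}\label{point}
S_\tau z(x_0)\to z(x_0),\qquad\nabla S_\tau z(x_0)\to\nabla z(x_0)\qquad\text{as }\tau\downarrow0 .
\end{equation}
Indeed, for $z\in \mathrm C_c^\infty(\Omega;\R^N)$ this follows from $S_\tau z-z=\int_0^\tau S_s\cL z\dd s$ and \eqref{semi}. For $z(y)=o(|y-x_0|)$ it follows from \eqref{gauss}. The general case is a sum of these two.

\subsubsection*{The Neumann heat equation}
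There are $r_\Omega,C>0$, depending only on $\Omega$, with the following property. Let $x_0\in\ol\Omega$, $r\le r_\Omega$ and $P:=D_r(x_0)\times(t-r^2,t)$. Let $z\ge0$ belong to $W^{2,1}_p(P)$ for all $p<\infty$. Assume that $|z_t-\Delta z|\le r^{-2}z$ in $P$, and that $\partial_nz=0$ on the part of $P$ lying over $\partial\Omega$. Then
\begin{align}
\sup_{D_{r/2}(x_0)}z(\cdot,t-r^2/4)&\le Cz(x_0,t),\label{harn}\\
r|\nabla z(x_0,t)|&\le C\sup_{D_{r/2}(x_0)\times(t-r^2/4,\,t)}z .\label{grad}
\end{align}
To see this, write $z_t-\Delta z=\gamma z$ with $|\gamma|\le r^{-2}$ and rescale to $r=1$. Then \eqref{harn} is the Harnack inequality of \cite{Mos,AS}, applied near $\partial\Omega$ after flattening and even reflection. Estimate \eqref{grad} follows from the local $W^{2,1}_p$-estimate with $p>d+2$ \cite[Ch.\ IV]{LSU}, \cite{Sol}.

\section{A maximum principle for unidirectional diffusion}\label{app:B}

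\begin{lemma}\label{l:max}
Let $\mathcal O$ be relatively open in $\ol\Omega$, and let $\psi\in W^{2,1}_{p,\loc}(\mathcal O\times[0,T])$ with $p>d+2$. Assume that $\psi(0)\le0$, that $\partial_n\psi=0$ on $(\mathcal O\cap\partial\Omega)\times(0,T)$, and that $\{\psi\ge\kappa\}$ is compact for every $\kappa>0$. If, for some $\ell\ge0$,
\[
\psi_t\le(\Delta\psi)^++\ell\psi\qquad\text{a.e.\ in }\{\psi>0\},
\]
then $\psi\le0$.
\end{lemma}

\begin{proof}
Replacing $\psi$ by $e^{-\ell t}\psi$, we may take $\ell=0$. Fix $0\le\phi\in \mathrm C^2(\ol\Omega)$ with $\partial_n\phi=1$, and suppose that $\psi$ is positive somewhere. For small $\kappa>0$, the function
\[
\psi_\kappa:=\psi-\kappa\big(\phi+(1+\|\Delta\phi\|_\infty)t\big)
\]
has a positive maximum at some $(x_0,t_0)$ with $t_0>0$. Since $\nabla\psi$ is continuous and $\partial_n\psi_\kappa<0$, we have $x_0\in\Omega$. Put
\[
y:=\psi_\kappa-\frac{\kappa}{2d+1}\big(|x-x_0|^2+t_0-t\big).
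\]
Let $P:=B_r(x_0)\times(t_0-r^2,t_0)$ be so small that $\psi>0$ in $P$. Then $y_t\le(\Delta y)^+$ in $P$, and $y(x_0,t_0)$ is strictly larger than the maximum of $y$ over the parabolic boundary $\partial_{\rm p}P$.

For $\theta>0$ let $\lambda:=\theta+\mathbf 1_{\{\Delta y>0\}}$, so that $y_t-\lambda\Delta y\le\theta|\Delta y|$. The Aleksandrov--Bakelman--Krylov--Tso estimate \cite{Kry,Tso} gives, with $C$ depending only on $d$ and $r$,
\[
y(x_0,t_0)-\max_{\partial_{\rm p}P}y\le C\big\|\lambda^{-d/(d+1)}\theta\,\Delta y\big\|_{L^{d+1}(P)}\le C\theta^{1/(d+1)}\|\Delta y\|_{L^{d+1}(P)} .
\]
Letting $\theta\downarrow0$, we reach a contradiction.
\end{proof}

\end{document}
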